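\documentclass[letterpaper,aps,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Value of the Cosmological Constant from Entanglement with an Interacting Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the information shared by a field vacuum and a fluctuating inertial frame can be calculated without a free-field approximation and without assuming maximal entanglement. For lattice fields with a unique vacuum, at any self-coupling, and Gaussian frame rotations of small rms angle $\epsilon$ on a length scale $1/k$, the entanglement entropy density in infinite volume is proved to be asymptotic to $Ck^3\epsilon^2\ln(1/\epsilon^2)$. The number $C$ is an explicit integral of the angular momentum correlator in the interacting vacuum. Hogan's postulate that this information matches the entropy of the cosmic horizon then gives $\Lambda\simeq\frac{16}{3}C^2G^2k^6\epsilon^4\ln^2(1/\epsilon^2)$. At fixed angle this is his sixth-power law, with a derived coefficient. For the holographic amplitude $\epsilon^2=kl_P$ the power becomes eight, and the observed $\Lambda$ corresponds to $k\approx2.6\,C^{-1/4}$ TeV instead of 200 MeV. Upper bounds are also proved for a geometry with arbitrary dynamics.
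\end{abstract}
\maketitle

A positive cosmological constant $\Lambda$ makes empty space expand exponentially, at the rate $H_\Lambda=\sqrt{\Lambda/3}$. Each observer is then surrounded by a horizon of radius $1/H_\Lambda$, with entropy\cite{GH}
\begin{equation}
S_\Lambda=\pi/(GH_\Lambda^2).
\end{equation}
Here $\hbar=c=1$, so that $G=l_P^2=m_P^{-2}$ in terms of the Planck length and mass. The accelerating expansion is well measured\cite{Riess,Perlmutter}. For ease of comparison the value used below is that of Ref.~\cite{Hogan18}, $\Lambda=(2.94\pm0.15)\times10^{-122}\,l_P^{-2}$.

No accepted theory explains this number. Zeldovich related it to $G^2m^6$, with $m$ a hadron mass\cite{Z68}, and several later proposals connect it with the vacuum of quantum chromodynamics (QCD)\cite{KV,Lee}. Hogan\cite{Hogan17,Hogan18} suggested that the connection is through information. In his proposal, rotational quantum fluctuations of the inertial frame drag the field vacuum and become entangled with it, and the information shared inside the horizon equals $S_\Lambda$. If $s$ is the spatial density of that information, the postulate $S_\Lambda=4\pi s/(3H_\Lambda^3)$ reads
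\begin{equation}\label{sharing}
\Lambda=\tfrac{16}{3}\,G^2s^2 .
\end{equation}
The measured $\Lambda$ requires $s=s_\Lambda\approx1.35\times10^5\ \mathrm{MeV}^3\approx0.018\ \mathrm{fm}^{-3}$, a density that also appears in Verlinde's emergent gravity\cite{Verlinde}.

Hogan assumed maximal entanglement and counted one unit of information for each mode of a free scalar field below a cutoff $k$. This gives $s=k^3/6\pi^2$ and $k\approx200$ MeV, close to the QCD scale. He identified the free-field approximation as an important limit on the comparison. Later work supported the QCD scale with an estimate of gravitational drag\cite{Hogan20} and with a classical model of gluonic bubbles\cite{MH}, but to my knowledge the shared information itself has not been calculated.

It is calculated here for an interacting vacuum. The postulate (\ref{sharing}) is kept, and $s$ is taken to be the density of entanglement entropy between fields and geometry, a division of degrees of freedom also advocated by Kay\cite{Kay}. The mode count is replaced by an asymptotically exact formula, which shows how $\Lambda$ depends on both the field correlations and the amplitude of the geometrical fluctuations.

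Entanglement between two sectors that fill the same space is known exactly when both are free and mix linearly\cite{MST}. For general systems with a weak mutual coupling $\epsilon$, Balasubramanian, McDermott and Van Raamsdonk\cite{BMV} derived a leading term proportional to $\epsilon^2\ln(1/\epsilon^2)$. Their expansion needs the whole system to stay close to its uncoupled ground state, which requires $\epsilon^2k^3V\ll1$ in a volume $V$. Its extension to large volumes is usually assumed\cite{TZ}. A horizon holding $10^{122}$ units of entropy is in the opposite regime. The main task below is to prove that the same coefficient holds at arbitrarily large volume, by means of upper and lower bounds that use no perturbation series.

The fields are placed on a periodic cubic lattice whose spacing is a fixed multiple of $1/k$. Their Hamiltonian $\cH_F$ is spatially periodic and of finite range, with finitely many states at each site and link. Its masses and couplings are arbitrary, and are held fixed in units of $k$. An example is Hamiltonian lattice QCD with dynamical quarks\cite{KS}, with the links restricted to any finite set of color representations\cite{BY}. States are required to obey Gauss's law, and an observable means a gauge-invariant operator that is even in the fermions.

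An inertial frame moving with velocity $\mathbf v(\mathbf x)$ couples to the momentum density $\mathbf P$ of the fields through $W=-\int\mathbf v\cdot\mathbf P$, where the integral stands for a lattice sum. Write $\mathbf v=\sum_j\omega_j\mathbf u_j(\mathbf x)$, where $\mathbf u_j$ is the profile of a rotation confined to a region of size $R_j\ge1/k$, and $\omega_j$ is its rate. Then $J_j=\int\mathbf u_j\cdot\mathbf P$ is the angular momentum of the fields in that region. Gaussian quantum fluctuations of frequency $\Omega_j>0$ and rms angle $\theta_j$ are represented by independent oscillators $b_j$:
\begin{equation}\label{model}
\cH=\cH_F+\sum_j\Omega_jb_j^\dagger b_j+W,\qquad
W=-\sum_j\omega_jJ_j,\qquad
\omega_j=\theta_j\Omega_j(b_j+b_j^\dagger).
\end{equation}
Any finite collection of sizes, axes, profiles and frequencies is allowed, repeated periodically in space. Put $\theta_j=\epsilon w_j$, with fixed weights $w_j>0$. The holographic fluctuations of Refs.~\cite{Hogan17,Hogan18,HKR} have angular variance $l_P/R$ and timescale $R$ on scale $R$. They correspond to
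\begin{equation}\label{holographic}
\Omega_j=1/R_j,\qquad w_j^2=1/(kR_j),\qquad \epsilon^2=kl_P .
\end{equation}

Two assumptions are made about the uncoupled fields. The first is that their vacuum is unique: on the infinite lattice, exactly one spatially periodic state $\langle\,\cdot\,\rangle_0$ satisfies the ground state condition $\langle O^\dagger[\cH_F,O]\rangle_0\ge0$ for all local observables $O$. With $J_j(t)=e^{i\cH_Ft}J_je^{-i\cH_Ft}$, this state defines spectral measures $\nu_j^0$ on $E\ge0$ by
\begin{equation}
\langle J_jJ_j(t)\rangle_0=\int e^{iEt}\,d\nu_j^0(E).
\end{equation}
The second assumption is that the vacuum has no static circulation, $\nu_j^0(\{0\})=0$. Both are standard expectations for QCD with massive quarks. No mass gap is required.

Let $\Psi$ be a ground state of (\ref{model}) in volume $V$, chosen to be an eigenvector of the translations that preserve $\cH$. Let $S=sV$ be its entanglement entropy between fields and geometry. The main result is that \emph{as $\epsilon\to0$ and $V\to\infty$, at any relative rate,}
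\begin{equation}\label{main}
\frac{s}{k^3\epsilon^2\ln(1/\epsilon^2)}\ \longrightarrow\ C\equiv\frac{1}{k^3V}\sum_jw_j^2\chi_j ,
\end{equation}
\emph{where}
\begin{equation}\label{chi}
\chi_j=\int\frac{\Omega_j^2\,d\nu_j^0(E)}{(E+\Omega_j)^2}
=\Omega_j^2\int_0^\infty d\tau\,\tau\,e^{-\Omega_j\tau}\,
\big\langle J_j\,e^{-\tau(\cH_F-E_0)}J_j\big\rangle_0 .
\end{equation}
Here $E_0$ is the vacuum energy, and $C$ is independent of $V$ by periodicity. In particular the volume may be sent to infinity first. The last expression is an ordinary Euclidean two-point function, and it contains the field interactions in full.

The proof begins with the upper bound. From here on $\langle\,\cdot\,\rangle$ denotes an expectation in $\Psi$, and the constants implied by $O(\cdot)$ never depend on $V$ or $\epsilon$. Let $K\ge0$ be $\cH$ minus its ground state energy, so that $K\Psi=0$. In finite volume $\Psi$ lies in the domain of every power of the oscillator number, which justifies the algebra below. Applying $[K,b_j]=-\Omega_jb_j+\theta_j\Omega_jJ_j$ to $\Psi$ gives the familiar pull-through identity\cite{Frohlich},
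\begin{equation}\label{pull}
b_j\Psi=\theta_j\,h_j(K)J_j\Psi,\qquad h_j(E)\equiv\frac{\Omega_j}{E+\Omega_j}.
\end{equation}
If $\nu_j$ is the spectral measure of $K$ in the vector $J_j\Psi$, the occupation number of mode $j$ is therefore
\begin{equation}\label{occupation}
n_j=\theta_j^2\int h_j^2\,d\nu_j\ \le\ \theta_j^2\langle J_j^2\rangle=O(\epsilon^2).
\end{equation}
Since $\Psi$ is pure, $S$ equals the entropy of the oscillators. Entropy is subadditive, and a thermal state maximizes it at given occupation. Hence
\begin{equation}\label{upper}
S\le\sum_jg(n_j),\qquad g(n)\equiv(1+n)\ln(1+n)-n\ln n .
\end{equation}
Use $g(n)\le n\ln(1/n)+n+n^2$, together with $x\ln(1/x)\le1/e$ at $x=n_j/\epsilon^2$, to obtain
\begin{equation}\label{gbound}
g(n_j)\le n_j\ln(1/\epsilon^2)+O(\epsilon^2).
\end{equation}

The measure $\nu_j$ belongs to the coupled system, and locality is needed to relate it to $\nu_j^0$. For two observables of bounded support at distance $d$, the Lieb--Robinson theorem\cite{LR,NSY} gives
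\[
\|[O(t),O']\|\le c_1\|O\|\,\|O'\|\,e^{c_2|t|-c_3d},
\]
with positive constants independent of $V$. It also shows that, at fixed $t$, $O(t)$ is approximated in norm by its evolution in a large fixed box, uniformly in $V$. The first statement implies $\sum_l\|[J_l,J_j(t)]\|=O\big((1+k|t|)^3\big)$, and Eq.~(\ref{occupation}) implies $\|\omega_l\Psi\|=O(\epsilon)$. Because $K\Psi=0$,
\[
\frac{d}{dt'}\Big[e^{iK(t-t')}J_j(t')\Psi\Big]
=-ie^{iK(t-t')}[W,J_j(t')]\Psi
=ie^{iK(t-t')}\sum_l[J_l,J_j(t')]\,\omega_l\Psi .
\]
Integration from $0$ to $t$ gives
\begin{equation}\label{duhamel}
\big\|J_j(t)\Psi-e^{iKt}J_j\Psi\big\|=O\big(\epsilon\,(1+k|t|)^4\big).
\end{equation}

Now take any sequence with $\epsilon\to0$ and $V\to\infty$. For each local field observable,
\[
0\le\langle O^\dagger KO\rangle=\langle O^\dagger[\cH_F,O]\rangle+O(\epsilon).
\]
Every weak limit point of the field states is thus a periodic ground state of $\cH_F$. By compactness and uniqueness, the field states converge to $\langle\,\cdot\,\rangle_0$. Equation (\ref{duhamel}) and the local approximation of $J_j(t)$ then show that
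\[
\int e^{iEt}d\nu_j=\langle J_jJ_j(t)\rangle+O(\epsilon)\ \longrightarrow\ \int e^{iEt}d\nu_j^0
\]
for each $t$. By L\'evy's continuity theorem,
\begin{equation}\label{weak}
\int\varphi\,d\nu_j\longrightarrow\int\varphi\,d\nu_j^0
\quad\text{for every bounded continuous }\varphi .
\end{equation}
Only finitely many modes are inequivalent under translation, so the convergence is uniform in $j$. In particular $n_j/\epsilon^2\to w_j^2\chi_j$. With (\ref{upper}) and (\ref{gbound}), this proves that the upper limit of the ratio in (\ref{main}) is at most $C$.

The lower bound is harder, because occupied oscillators could be entangled with each other and not with the fields. It is obtained by conditioning each oscillator on the entire field system $F$. Write $S(j|F)=S(jF)-S(F)$. For any set $\mathcal A$ of modes, strong subadditivity\cite{SSA} gives
\begin{equation}\label{ssa}
S=S(F)\ \ge\ S(F)-S(\mathcal AF)\ \ge\ -\sum_{j\in\mathcal A}S(j|F).
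\end{equation}
Take $\mathcal A$ to be the modes with $\chi_j>0$, fix one of them, and drop its label. Let $\rho$ be the joint state of this mode and $F$. Let $\sigma$ be the product of the reduced state of $F$ with the thermal oscillator state of occupation $n$. The logarithm of that thermal state is linear in $b^\dagger b$, so the relative entropy $D=\Tr\rho(\ln\rho-\ln\sigma)$ satisfies
\begin{equation}\label{conditional}
-S(j|F)=D-g(n).
\end{equation}

A bound on $D$ that is merely quadratic in correlations, such as Pinsker's, would lose the logarithm in (\ref{main}). The logarithm is kept by a suitable trial operator in Kosaki's variational formula\cite{Kosaki}. (Reference~\cite{BFF} applies that formula to conditional entropies, and Ref.~\cite{Nasreddine} finds a related logarithm for block coherence.) The argument is short enough to give directly. Let $\rho$ have eigenvalues $p_\alpha$ and eigenvectors $|\alpha\rangle$, and let $\sigma$ have eigenvalues $q_\beta$ and eigenvectors $|\beta\rangle$. The identity $\ln(p/q)=\int_0^\infty[p/(q+\lambda p)-1/(1+\lambda)]\,d\lambda$ gives
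\[
D=\int_0^\infty\Big[I(\lambda)-\frac1{1+\lambda}\Big]d\lambda,\qquad
I(\lambda)=\sum_{\alpha\beta}\frac{p_\alpha^2\,|\langle\beta|\alpha\rangle|^2}{q_\beta+\lambda p_\alpha}.
\]
Completing a square shows that each term of $I$ is at least $2\,\mathrm{Re}\,(p_\alpha\langle\alpha|\beta\rangle y)-(q_\beta+\lambda p_\alpha)|y|^2$, for any complex $y$. Choose $y=\langle\beta|Y|\alpha\rangle$ for an operator $Y$, and sum:
\[
I(\lambda)\ge2\,\mathrm{Re}\,\Tr\rho Y-\Tr\sigma YY^\dagger-\lambda\,\Tr\rho Y^\dagger Y .
\]
Now let $X$ have finite second moments and $\Tr\sigma X=0$, and put $Y=(1+\lambda)^{-1}+zX^\dagger$. Then
\[
I(\lambda)-\frac1{1+\lambda}\ge\frac{2\,\mathrm{Re}\,z\langle X^\dagger\rangle}{1+\lambda}
-|z|^2\big(\Tr\sigma X^\dagger X+\lambda\langle XX^\dagger\rangle\big).
\]
Maximizing over $z$ at each $\lambda$ and integrating yields
\begin{equation}\label{logbound}
D\ge\int_0^\infty\frac{r\,d\lambda}{(1+\lambda)^2(\kappa+\lambda)}\ge r\Big(\ln\frac1\kappa-1\Big),
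\qquad
r=\frac{|\langle X\rangle|^2}{\langle XX^\dagger\rangle},\quad
\kappa=\frac{\Tr\sigma X^\dagger X}{\langle XX^\dagger\rangle}.
\end{equation}
For $\kappa<1$ the second inequality holds because the integral equals $r[\ln(1/\kappa)-1+\kappa]/(1-\kappa)^2$. For $\kappa\ge1$ it is trivial.

The useful choice of $X$ removes a geometrical quantum together with the field excitation that accompanies it. In an interacting theory this excitation can be isolated with an energy filter, a device of Hastings\cite{Hastings}. Let $\zeta(E)$ be smooth and compactly supported in $E>0$, with $0\le\zeta\le1$ and
\[
\chi^\zeta\equiv\int\zeta h^2\,d\nu^0>0 .
\]
Such a function exists because $\chi>0$ and $\nu^0(\{0\})=0$. It is held fixed for now, and constants may depend on it. Set $f(E)=\zeta(E)h(E)=\int\hat f(t)e^{iEt}dt$, and define
\begin{equation}
B=\int\hat f(t)\,J(t)\,dt,\qquad X=b\,B^\dagger .
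\end{equation}
The operator $B$ is bounded uniformly in $V$ and acts on the fields alone, so $\Tr\sigma X=0$. Since $\hat f$ decays faster than any power, Eq.~(\ref{duhamel}) gives, in norm,
\begin{equation}\label{filter}
B\Psi=f(K)J\Psi+O(\epsilon),\qquad
B^\dagger\Psi=f(-K)J\Psi+O(\epsilon)=O(\epsilon).
\end{equation}
The last step uses only $K\ge0$, which is why no gap is needed. Equations (\ref{pull}) and (\ref{filter}) determine the three moments in (\ref{logbound}):
\begin{align}
\langle X\rangle&=\langle B\Psi|b\Psi\rangle=\theta\Big[\int\zeta h^2d\nu+O(\epsilon)\Big],\\
\langle XX^\dagger\rangle&=\|B\Psi\|^2+\|Bb\Psi\|^2=\int\zeta^2h^2d\nu+O(\epsilon),\\
\Tr\sigma X^\dagger X&=n\,\|B^\dagger\Psi\|^2=O(\epsilon^4).
\end{align}
By (\ref{weak}), $\langle XX^\dagger\rangle$ has a positive limit no larger than $\chi^\zeta$. It follows that $\kappa=O(\epsilon^4)$ and $\lim r/\epsilon^2\ge w^2\chi^\zeta$. Equations (\ref{gbound}), (\ref{conditional}) and (\ref{logbound}) now give
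\begin{equation}
-S(j|F)\ge(2r-n)\ln(1/\epsilon^2)-O(\epsilon^2).
\end{equation}
Insert this in (\ref{ssa}). The lower limit of the ratio in (\ref{main}) is then at least $(k^3V)^{-1}\sum_{j\in\mathcal A}w_j^2(2\chi_j^\zeta-\chi_j)$. Finally let $\zeta$ increase to $1$ on $E>0$. Since $\nu_j^0(\{0\})=0$, each $\chi_j^\zeta$ tends to $\chi_j$, and the lower bound tends to $C$. This completes the proof of (\ref{main}).

Combining this result with the sharing postulate gives the value of the cosmological constant for an interacting vacuum. For $C>0$,
\begin{equation}\label{value}
\Lambda=\tfrac{16}{3}\,C^2G^2k^6\,\epsilon^4\ln^2(1/\epsilon^2)\,[1+o(1)].
\end{equation}
At a fixed small angle the sixth-power law therefore survives interactions of any strength. The free-field factor $1/6\pi^2$ in $s$ is replaced by $C\epsilon^2\ln(1/\epsilon^2)$. For $C=1$, this leading term reproduces the estimate of Ref.~\cite{Hogan18} if the frame turns through about $0.05$ radian on the scale of a fermi.

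The holographic angle on that scale is only about $10^{-10}$ radian. With the amplitude (\ref{holographic}), Eq.~(\ref{value}) becomes
\begin{equation}\label{eighth}
\Lambda\simeq\tfrac{16}{3}\,C^2G^3k^8\ln^2(m_P/k).
\end{equation}
At $k=200$ MeV this is $2\times10^{-33}C^2$ times the measured value. The measured value is reached instead at
\begin{equation}\label{tev}
k\approx2.6\,C^{-1/4}\ \mathrm{TeV},
\end{equation}
where the weak dependence of the logarithm on $C$ is neglected. Apart from the logarithm, Eq.~(\ref{eighth}) says that the dark energy density scales as $(k^2/m_P)^4$. That numerical relation with the electroweak scale is well known\cite{AHKM}. Here it follows from the sharing postulate and the holographic amplitude.

The shortfall at the QCD scale does not depend on how quickly the limit (\ref{main}) is approached, since (\ref{occupation}) and (\ref{upper}) hold at every $\epsilon$. For example, take three rotation axes in each cell of side $1/k$, with $k=200$ MeV. Reaching $s_\Lambda$ requires some mode to have $g(n)\ge1/18\pi^2$, or $n>6\times10^{-4}$. At the holographic amplitude, the rms angular momentum of the fields in one cubic fermi would have to exceed $10^8\hbar$.

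A holographic geometry might be very different from a set of oscillators, so it is useful to have a bound that does not depend on its dynamics. Let $\cH=\cH_F+\cH_G-\int\mathbf v\cdot\mathbf P$, with any Hamiltonian $\cH_G$ for the geometry. The Hermitian operators $\mathbf v(\mathbf x)$ may be non-Gaussian, may fail to commute, and may be correlated on all scales. Suppose there is a ground state $\Psi$ in which each term has a finite expectation and $v^2\equiv V^{-1}\int\langle\mathbf v^2\rangle$ is finite. Compare it with the product of its reduced geometrical state and the field vacuum, in which $\mathbf P$ has zero mean by time reversal. The product cannot have lower energy, and $\langle\cH_G\rangle$ is the same in both states. The excitation energy $U=\langle\cH_F\rangle-E_0$ thus obeys
\begin{equation}\label{energy}
U\le-\langle W\rangle\le V\,v\,P_{\rm rms},\qquad P_{\rm rms}^2\equiv V^{-1}\!\int\langle\mathbf P^2\rangle .
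\end{equation}

For lattice gluons or a lattice chiral model of pions, this improves to second order, at any coupling and without truncation. In both theories $\cH_F=\frac12\sum_a\pi_a^2+\mathcal U(\phi)$. The configuration $\phi$ lies in a product of compact connected Lie groups, $\mathcal U$ is smooth, and $\pi_a=-i\nabla_a$ are invariant derivatives. The momentum density is linear in $\pi_a$, so $W=-\frac12\sum_a\{\pi_a,Q_a\}$. Each $Q_a$ is a combination of nearby velocities whose coefficients are bounded real functions of $\phi$; for gluons it is the lattice form of $\mathbf v\times\mathbf B$. Let $\psi_0(\phi)>0$ be the vacuum wave function, and write $\Psi=\psi_0\Phi$, with $\Phi(\phi)$ a vector in the Hilbert space of the geometry. Integration by parts gives
\[
U=\frac12\sum_a\int\psi_0^2\,\|\nabla_a\Phi\|^2,\qquad
\langle W\rangle=-\mathrm{Re}\sum_a\int\psi_0^2\,\langle Q_a\Phi|-i\nabla_a\Phi\rangle .
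\]
The term containing $\nabla_a\psi_0$ drops out of $\langle W\rangle$ because it is imaginary. By the Schwarz inequality, $U\le-\langle W\rangle\le(2U\sum_a\langle Q_a^2\rangle)^{1/2}$, and so
\begin{equation}\label{second}
U\le2\sum_a\langle Q_a^2\rangle=O(Vk^4v^2).
\end{equation}

An energy bound limits entanglement through the Gibbs variational principle (see Ref.~\cite{GA} for related bounds on spatial regions). If $p(T)=(T/V)\ln\Tr e^{-(\cH_F-E_0)/T}$ is the pressure of the interacting fields, then
\begin{equation}\label{gibbs}
s\le\frac{U/V+p(T)}{T}\qquad\text{for every }T>0 .
\end{equation}
Assume here that $p(T)=O(k^3Te^{-m/T})$ for $T\le m$, as expected with a mass gap $m$, and take $T=m/\ln(1/v^2)$. Equation (\ref{energy}) then gives $s=O\big(k^3v\ln(1/v^2)\big)$ for the fields of (\ref{model}), including quarks. For gluons or pions, Eq.~(\ref{second}) gives
\begin{equation}
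s=O\big(k^3v^2\ln(1/v^2)\big).
\end{equation}
The holographic law contributes about $l_P/R$ to $v^2$ in each octave of $R$, so all scales $R\ge1/k$ together give $v^2\sim kl_P$. For these fields, no choice of geometrical dynamics at that amplitude can exceed the scaling in (\ref{eighth}).

These bounds can also be evaluated with physical QCD input. At $T=50$ MeV the pressure is close to that of an ideal pion gas\cite{GL}, about $6\times10^5\ \mathrm{MeV}^4$. Equation (\ref{gibbs}) then requires $U/V\gtrsim6\times10^6\ \mathrm{MeV}^4$ to hold the information $s_\Lambda$. With $v\approx10^{-10}$, Eq.~(\ref{energy}) would require $P_{\rm rms}$ to be more than $10^7$ times $(200\ \mathrm{MeV})^4$.

One limitation of these results is that the field cutoff is held at a fixed multiple of $k$. The effect of raising it can be estimated by evaluating (\ref{chi}) in a Lorentz-invariant vacuum. The spectral representation of the stress tensor correlator at invariant mass $M$ has a spin-two term $A(M^2)(\Pi^{\mu\alpha}\Pi^{\nu\beta}+\Pi^{\mu\beta}\Pi^{\nu\alpha}-\frac23\Pi^{\mu\nu}\Pi^{\alpha\beta})$ and a spin-zero term proportional to $\Pi^{\mu\nu}\Pi^{\alpha\beta}$, where $\Pi^{\mu\nu}=\eta^{\mu\nu}+q^\mu q^\nu/M^2$. Take a divergence-free profile $\mathbf u_j=R\,\mathbf u(\mathbf x/R)$, with shape factor $\gamma=\int|\nabla\times\mathbf u|^2$. It annihilates $\Pi^{0i}\propto q^i$ and leaves only $A\,\mathbf q^2/M^2$. With $E^2=M^2+\mathbf q^2$ and the amplitude (\ref{holographic}),
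\begin{equation}\label{continuum}
\theta_j^2\chi_j=\frac{l_P}{R^3}\int\frac{d^3q}{(2\pi)^3}\,\mathbf q^2|\hat{\mathbf u}_j|^2
\int\frac{A(M^2)\,dM^2}{2M^2E\,(E+\Omega_j)^2}
\ \le\ \gamma\,l_P\int\frac{A(M^2)}{M^4}\,dM .
\end{equation}
Equality is approached when masses $M\gg1/R$ dominate.

The right side of (\ref{continuum}) is independent of $R$, which offers a reason for assigning the same information to every geometrical mode. However, $A$ grows as $M^4$, so the integral is controlled by the highest masses. States at the hadronic scale contribute only in proportion to $kl_P\sim10^{-20}$. An occupation of order unity would need field states near the Planck mass, and QCD would then supply no evident reason for the geometrical modes to stop at one fermi. That regime lies outside the proof of (\ref{main}), and is not excluded here.

The sharing postulate itself remains an assumption, as does the description of geometry as a quantum subsystem coupled to the fields by frame dragging. Given those assumptions, the inputs to (\ref{value}) can be determined without cosmology. The coefficient $C$ is a Euclidean correlator that can be computed on a lattice once the profiles are specified. The amplitude can be constrained by interferometers, which already limit the noise power in a single-axis model to less than a quarter of its nominal Planck value\cite{Holometer}. If that limit applies to all axes and scales, it raises the scale (\ref{tev}) by a factor of at least about $1.4$.

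\end{document}
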